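\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{On the focal set of Ricci solitons with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a shrinking or expanding gradient Ricci soliton with constant scalar curvature is locally the product of an Einstein manifold and a Euclidean space, provided that an open piece of the critical set of its potential is totally geodesic. Neither completeness nor a curvature bound is needed. For complete shrinking solitons, whose critical set is compact, this is a recent theorem of Li, Li, Ou, Qu, Wu and Zhou. As applications, we determine the values that the constant scalar curvature of a complete expanding soliton can take, and show that such a soliton is rigid if its potential is concave. The splitting theorem also holds for quasi-Einstein manifolds and for tubes in Einstein manifolds. The rigidity problem with no assumption on the critical set remains open.
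\end{abstract}

\section{Introduction}

A \emph{gradient Ricci soliton} is a connected Riemannian manifold $(M^n,g)$, $n\geq2$, together with a smooth function $f$ such that
$$
\Ric+\n^2f=\lambda g
$$
for some constant $\lambda$. It is \emph{shrinking} if $\lambda>0$ and \emph{expanding} if $\lambda<0$.

The most elementary examples are the products $N^{n-k}\times\R^k$, where $N$ is Einstein with constant $\lambda$ and $f=\lambda|y|^2/2$ on the Euclidean factor. Following Petersen and Wylie \cite{pw}, a complete soliton covered by such a product is called \emph{rigid}. Rigid solitons have constant scalar curvature $S$, and it is an open problem, for either sign of $\lambda$, whether the converse holds. In the shrinking case the converse is a conjecture of H.-D.~Cao (see \cite{cz}).

Petersen and Wylie \cite{pw} proved the converse when all eigenvalues of the Ricci tensor lie between $0$ and $\lambda$. Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{fg} observed that $f$ is isoparametric when $S$ is constant. Its critical set $Z$, called the \emph{focal set}, is then a minimal submanifold of dimension $S/\lambda$, and it is nonempty if the soliton is complete. Cao's conjecture was confirmed in dimension four by Cheng and Zhou \cite{cz}. For dimension five and for focal sets of low dimension, see \cite{h1,loqw}. The K\"ahler case is known for both signs of $\lambda$ \cite{hlowz}.

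The result closest to ours is due to Li, Li, Ou, Qu, Wu and Zhou \cite{six}. They proved that a complete shrinking soliton with constant scalar curvature is rigid if its focal set is totally geodesic. In that setting the focal set is compact and the measure $e^{-f}dv$ is finite. An expanding soliton need not have either property. We show that the criterion is in fact local and does not depend on the sign of $\lambda$.

\begin{theorem}\label{main}
Let $(M^n,g,f)$ be a shrinking or expanding gradient Ricci soliton with constant scalar curvature, not necessarily complete. If a nonempty open subset of the focal set is totally geodesic, then the Ricci tensor is parallel and $M^n$ is locally isometric to $N^{n-k}\times\R^k$, where $N$ is Einstein with constant $\lambda$. In particular, a complete expanding soliton with constant scalar curvature is rigid if and only if its focal set is totally geodesic.
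\end{theorem}

We do not prove that the focal set is always totally geodesic, so neither Cao's conjecture nor its expanding analogue is settled here. Remark \ref{stop} shows where the argument stops.

In \cite{fg} the value $S=\lambda$ was excluded for shrinking solitons by means of the compactness of $Z$ and the finiteness of the fundamental group. That argument does not reach expanding solitons, for which we obtain the following.

\begin{corollary}\label{values}
There is no complete expanding gradient Ricci soliton with constant scalar curvature $S=\lambda$. The values of $S$ that occur in dimension $n$ are exactly $0,2\lambda,3\lambda,\dots,n\lambda$.
\end{corollary}

Part (i) of the next result removes one of the two bounds in the criterion of Petersen and Wylie. In \cite{fg} this was done under an additional condition on the weighted Laplacian of the Ricci tensor. Part (ii) improves another criterion from \cite{fg}, which requires both $\tr\Ric^3$ and $\tr\Ric^4$ to be constant.

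\begin{corollary}\label{criteria}
A complete shrinking or expanding gradient Ricci soliton with constant scalar curvature $S$ is rigid if one of the following holds:

(i) The Hessian of $f$ is semidefinite near one critical point. This is the case if the soliton is expanding and $\Ric\geq\lambda g$.

(ii) The function $\tr\Ric^q$ is constant for one integer $q\geq3$.

(iii) The scalar curvature of the focal set is at most $S$ on a nonempty open subset.
\end{corollary}

He, Petersen and Wylie \cite{hpw} studied the corresponding rigidity problem for \emph{quasi-Einstein manifolds}. These carry a function $w>0$ such that
\begin{equation}\label{qe}
\n^2w=\frac{w}{m}(\Ric-\lambda g).
\end{equation}
For $\lambda<0$ they found complete examples with constant scalar curvature that are not products of Einstein manifolds. Results in the compact case, in low dimensions or for focal sets of low dimension, can be found in \cite{crz,h2}. The following holds in every dimension and for either sign of $\lambda$. We denote by $\Q^k_c$ the simply connected space form of dimension $k$ and curvature $c$.

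\begin{theorem}\label{quasi}
Let $(M^n,g)$ be connected with constant scalar curvature, and let $w>0$ be a nonconstant solution of \eqref{qe} with $m>1$. If a nonempty open subset of the critical set of $w$ is totally geodesic, then $M^n$ is locally isometric to $N^{n-k}\times\Q^k_c$, where $N$ is Einstein with constant $\lambda$ and $c=\lambda/(m+k-1)$.
\end{theorem}

Our last result concerns Einstein manifolds. Throughout the paper, $s$ denotes the solution of $s''+cs=0$ with $s(0)=0$ and $s'(0)=1$.

\begin{theorem}\label{tubes}
Let $Z$ be a totally geodesic submanifold of codimension $k\geq1$ in a manifold $M^n$ with $\Ric=(k-1)cg$, and let $r$ be the distance to $Z$. Suppose that near a point of $Z$ the tubes around $Z$ have the same mean curvature as in $Z\times\Q^k_c$, that is, $\Delta r=(k-1)s'(r)/s(r)$. Then a neighborhood of that point is isometric to an open subset of $Z\times\Q^k_c$.
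\end{theorem}

The three theorems follow from one splitting result, which is proved by induction on the order of vanishing along $Z$ of the covariant derivative of the normalized Hessian of the potential. Near $Z$ the Hessian has two separated groups of eigenvalues. Differential inequalities for such a group were used for shrinking solitons in \cite{loqw}. We combine the Bochner formula with Walczak's formula \cite{wa} for the two associated distributions and obtain a divergence identity. Its flux in the directions tangent to $Z$ is, a priori, much larger than the terms that have a sign. Lemma \ref{flux} shows that this flux cancels on average, which is what makes the argument local. The proof does not rely on \cite{six}.

Section 2 introduces a system of equations that covers all three settings and describes its focal set. Section 3 contains the divergence identity and the estimate of the flux. The splitting theorem is proved in Section 4, and the results stated above are deduced from it in Section 5.

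\section{The focal set}

We use the convention $R(U,U')=[\n_U,\n_{U'}]-\n_{[U,U']}$ and identify symmetric bilinear forms with symmetric endomorphisms. For such an endomorphism $B$, we set
$$
\<\Ro(B)U,U'\>=\sum_i\<R(e_i,U)U',Be_i\>,
$$
where $e_1,\dots,e_n$ is an orthonormal frame. The operator $\Ro$ is self-adjoint and $\Ro(I)=\Ric$.

In Sections 2--4, we assume that $M^n$ is connected and that $\varphi$ is a nonconstant smooth function such that, for some real constants $b,c,k$,
\begin{equation}\label{system}
\begin{gathered}
w:=1-c\varphi>0,\qquad |\n\varphi|^2=2\varphi-c\varphi^2,\qquad \Delta\varphi=kw,\\
\Ric=(k-1)c\,g+b\left(g-w^{-1}\n^2\varphi\right).
\end{gathered}
\end{equation}
Solitons will correspond to $c=0$, in which case $w=1$. We write
$$
X=\n\varphi,\qquad P=w^{-1}\n^2\varphi,\qquad \rho=(k-1)c,\qquad\lambda=\rho+b.
$$
Thus $\n X=wP$, $\n w=-cX$ and $\Ric=\lambda I-bP$. Moreover,
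\begin{equation}\label{curv}
R(U,U')X=\big(\n_U(wP)\big)U'-\big(\n_{U'}(wP)\big)U.
\end{equation}

\begin{lemma}\label{basic}
The tensor $P$ satisfies $PX=X$, $\tr P=|P|^2=k$ and
\begin{align}
(\n_UP)X&=w(P-P^2)U,\label{dPX}\\
\Delta P&=\beta\,\n_XP+2\rho P-2\Ro(P),\label{lapP}
\end{align}
where $\beta=(b+2c)/w$. Consequently,
\begin{equation}\label{boch}
|\n P|^2+2\rho k=2\<\Ro(P),P\>.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $|X|^2=2\varphi-c\varphi^2$ gives $PX=X$, and differentiating once more gives \eqref{dPX}. In particular, $\Ric(X)=\rho X$. That $\tr P=k$ is part of \eqref{system}. From
$$
w\dv P-cX=\dv\n^2\varphi=\n\Delta\varphi+\Ric(X)=-kcX+\rho X
$$
we get $\dv P=0$. Hence $kw=\dv X=\dv(PX)=w|P|^2$.

The Hessian $B=wP$ of $\varphi$ satisfies the standard commutation formula (see \cite[Ch.~2]{cln})
\begin{align*}
(\Delta B)_{ij}={}&\big(\n^2\Delta\varphi+\Ric\circ B+B\circ\Ric-2\Ro(B)\big)_{ij}\\
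&+\sum_l\big(\n_i\Ric_{jl}+\n_j\Ric_{il}-\n_l\Ric_{ij}\big)X_l.
\end{align*}
The left-hand side is $w\Delta P-2c\n_XP-kcwP$. By \eqref{dPX}, the right-hand side is
$$
-kcwP+2w(\lambda P-bP^2)-2w\Ro(P)-2bw(P-P^2)+b\n_XP.
$$
This gives \eqref{lapP}. Equation \eqref{boch} follows by taking the inner product with $P$, since $|P|^2$ is constant.
\end{proof}

Since $|X|^2=\varphi(1+w)$, the function $\varphi$ is nonnegative and its critical set is $Z=\{\varphi=0\}$. Assume that $Z$ is nonempty and fix $z_0\in Z$. By \eqref{dPX}, the tensor $P$ is an orthogonal projection at the points of $Z$, so $k$ is an integer. If $k=0$, then $P=0$ and $\varphi$ is constant, which was excluded. If $k=n$, then $P=I$. Until the proof of Theorem \ref{split}, we assume that $1\leq k\leq n-1$.

We work on a neighborhood of $z_0$ where every eigenvalue of $P$ is within $1/4$ of $0$ or of $1$. Let $\Pi$ be the orthogonal projection onto the sum $\Nc$ of the eigenspaces whose eigenvalues are close to $1$, and let $\Tc=\Nc^\perp$. These distributions are smooth, $\Nc$ has rank $k$, and $X\in\Nc$. We use orthonormal frames such that the vectors $e_a$ span $\Nc$ and the vectors $e_\mu$ span $\Tc$. The \emph{mixed scalar curvature} is
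$$
K=\sum_{a,\mu}\<R(e_\mu,e_a)e_a,e_\mu\>.
$$
Observe that
\begin{equation}\label{RPi}
\<\Ro(\Pi),\Pi\>=\<\Ric,\Pi\>-K.
\end{equation}

That $Z$ is a minimal submanifold and that the level sets of $\varphi$ are tubes around it is well known for complete manifolds \cite{gt,wang}. We include the local arguments.

Near $z_0$, the set $Z$ is defined by the $k$ equations $\<X,e_a\>=0$, whose differentials along $Z$ are $\<\,\cdot\,,e_a\>$. Hence $Z$ is a submanifold with tangent bundle $\Tc|_Z$ and normal bundle $\Nc|_Z$. Define $r\geq0$ near $z_0$ by $\varphi=\int_0^rs(t)\,dt$. Then $w=s'(r)$, and off $Z$ we have $X=s(r)\n r$ and $|\n r|=1$. The integral curve of $-\n r$ through a point $p$ close to $z_0$ is a unit speed geodesic that reaches $Z$ at time $r(p)$. Therefore $r$ is the distance to $Z$.

Choose Fermi coordinates $(z,y)$ on a neighborhood $\Uc=V\times\{y\in\R^k:|y|<\varepsilon\}$ of $z_0$, where $V$ is open in $Z$. Then $r=|y|$ and
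\begin{equation}\label{X}
X=\frac{s(r)}{r}\sum_ay_a\frac{\partial}{\partial y_a}.
\end{equation}
The equation $\Delta\varphi=kw$ says that $\Delta r=(k-1)s'(r)/s(r)$. Thus the Riemannian measure on $\Uc$ is
\begin{equation}\label{vol}
s(r)^{k-1}\,dr\,d\omega\,dz,
\end{equation}
where $d\omega$ and $dz$ are the measures of $\Sf^{k-1}$ and $Z$.

Let $\alpha$ be the second fundamental form of $Z$, let $A_\nu$ be its shape operator in the normal direction $\nu$, and let $S_Z$ be its scalar curvature.

\begin{lemma}\label{focal}
At the points of $Z$, the endomorphism $\n_\nu P$ equals $-A_\nu$ on $\Tc$ and vanishes on $\Nc$. Moreover, $Z$ is minimal and
\begin{equation}\label{SZ}
|\n P|^2=3|\alpha|^2,\qquad S_Z=(n-k)\lambda+\frac12|\alpha|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{curv}, the trilinear form $C=\n P$ is totally symmetric at the points of $Z$. Let $T,T'$ be tangent and $\nu,\nu'$ normal vector fields along $Z$. Differentiating $PT'=0$ and $P\nu=\nu$ along $Z$, we obtain
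$$
(\n_TP)T'=-\alpha(T,T')\quad\text{and}\quad C(T,\nu,\nu')=0.
$$
Along a normal geodesic $\gamma$ we have $P\gamma'=\gamma'$, and hence $C(\nu,\nu,\nu)=0$. So, up to the order of the arguments, the only nonzero components of $C$ are $C(T,T',\nu)=-\<\alpha(T,T'),\nu\>$. This gives the first assertion and the first equation in \eqref{SZ}. Minimality follows from $\tr\n_\nu P=0$.

By \eqref{boch} and \eqref{RPi}, we have $K=-\frac32|\alpha|^2$ on $Z$. The Gauss equation gives $S_Z=(n-k)\lambda-K-|\alpha|^2$, which completes the proof.
\end{proof}

\section{Auxiliary results}

On $\Uc$ we set
$$
E=P-\Pi,\qquad\theta_U=\n_U\Pi,\qquad Y=\dv\Pi,\qquad H=(I-2\Pi)Y.
$$
The symmetric endomorphism $E$ preserves $\Nc$ and $\Tc$, whereas $\theta_U$ interchanges them. Hence $\<\theta_U,E\>=\<\theta_U,\Pi\>=0$. The equations $\tr P=|P|^2=k$ become
\begin{equation}\label{trace}
\tr E=0,\qquad\<\Pi,E\>=-\frac12|E|^2.
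\end{equation}
Differentiating $\Pi X=X$, we obtain
\begin{equation}\label{thetaX}
\theta_UX=w(I-\Pi)EU.
\end{equation}
Differentiating $P\Pi=\Pi P$, we see that
$(p-p')\<\theta_UN,T\>=\<(\n_UP)N,T\>$
for eigenvectors $N\in\Nc$ and $T\in\Tc$ of $P$ with eigenvalues $p$ and $p'$. Therefore
\begin{equation}\label{gap}
|\theta|\leq2|\n P|.
\end{equation}

Let $\Omega$ be the integrability tensor of the two distributions. It is given by
$$
\Omega(U,U')=\theta_UU'-\theta_{U'}U
$$
if $U,U'$ both belong to $\Nc$ or both belong to $\Tc$, and it vanishes on mixed pairs.

\begin{lemma}\label{identity}
The vector field $\Xi=\n|E|^2+2H$ satisfies
\begin{equation}\label{div}
\dv\Xi+2|Y|^2+|\Omega|^2=|\n E|^2+\beta X(|E|^2)+(b+2\rho)|E|^2-2\<\Ro(E),E\>
\end{equation}
and
\begin{equation}\label{radial}
\<\Xi,X\>=X(|E|^2)-w|E|^2.
\end{equation}
\end{lemma}

\begin{proof}
We first derive Walczak's formula \cite{wa} in the present notation. Since $(I-\Pi)Y=\sum_a\theta_{e_a}e_a$, the components of $H$ are
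$$
H_i=\sum_{j,l}\big(\Pi_{jl}\n_j\Pi_{il}-\Pi_{il}\n_j\Pi_{jl}\big).
$$
By the Ricci identity,
$$
\dv H=\sum_{i,j}\<\theta_{e_i}e_j,\theta_{e_j}e_i\>-|Y|^2+\sum_{i,j}\<[R(e_i,e_j),\Pi]e_i,\Pi e_j\>,
$$
and the last sum equals $K$. Mixed pairs do not contribute to the first sum, and $\sum_a|\theta_Ue_a|^2=\sum_\mu|\theta_Ue_\mu|^2=\frac12|\theta_U|^2$. Hence
$$
|\Omega|^2=\sum_{i,j}|\Omega(e_i,e_j)|^2=|\theta|^2-2\sum_{i,j}\<\theta_{e_i}e_j,\theta_{e_j}e_i\>.
$$
It follows that
\begin{equation}\label{walczak}
|\theta|^2+2K=2\dv H+2|Y|^2+|\Omega|^2.
\end{equation}

Next, we expand the right-hand side of \eqref{boch} by means of
$$
\<\Ro(P),P\>=\<\Ro(\Pi),\Pi\>+2\<\Ro(P),E\>-\<\Ro(E),E\>.
$$
From \eqref{RPi} and \eqref{trace} we have
$$
\<\Ro(\Pi),\Pi\>=\rho k+\frac b2|E|^2-K.
$$
Since $2\<\n_UP,E\>=U(|E|^2)$ and $2\<P,E\>=|E|^2$, equation \eqref{lapP} yields
$$
-4\<\Ro(P),E\>=\Delta|E|^2-2\<\n P,\n E\>-\beta X(|E|^2)-2\rho|E|^2.
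$$
We also have $|\n P|^2-2\<\n P,\n E\>=|\theta|^2-|\n E|^2$. Thus \eqref{boch} becomes
$$
|\theta|^2+2K+\Delta|E|^2=|\n E|^2+\beta X(|E|^2)+(b+2\rho)|E|^2-2\<\Ro(E),E\>,
$$
and \eqref{div} follows from \eqref{walczak}.

Finally, taking the trace of \eqref{thetaX} and using \eqref{trace}, we find that $\<Y,X\>=\frac12w|E|^2$. As $\<H,X\>=-\<Y,X\>$, this proves \eqref{radial}.
\end{proof}

For a smooth tensor field $F$ on $\Uc$ and an integer $i\geq0$, we write $F=O_i$ if $|F|\leq Cr^i$ locally. By Taylor's theorem, the components of $F$ in a smooth frame are then homogeneous polynomials of degree $i$ in $y$, with coefficients that depend smoothly on $z$, up to a remainder $O_{i+1}$. Orders add under products, and differentiation lowers the order by at most one. By \eqref{X},
\begin{equation}\label{euler}
F=O_i\quad\text{implies}\quad\n_XF=iF+O_{i+1}.
\end{equation}
Notice that $X=O_1$ and $w=1+O_2$.

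For the rest of this section, we assume that
\begin{equation}\label{hyp}
\n P=O_{j-1}\quad\text{for some integer } j\geq2.
\end{equation}
By \eqref{gap}, both $\theta$ and $\n E$ are then $O_{j-1}$. Since $E$ vanishes on $V$, we have
\begin{equation}\label{orders}
\theta=O_{j-1},\qquad\theta_X=O_j,\qquad E=O_j.
\end{equation}

If $u$ is a function on $\Uc$ that vanishes for $z$ outside a compact subset of $V$, we put
$$
\Mc[u](t)=\int_V\int_{\Sf^{k-1}}u(z,t\omega)\,d\omega\,dz.
$$
Then $\Mc[X(u)]=s\,\Mc[u]'$. For a vector field $F$ with the same kind of support, \eqref{vol} and the divergence theorem give
\begin{equation}\label{stokes}
\int_0^ts^{k-1}\Mc[\dv F]=s(t)^{k-2}\Mc[\<F,X\>](t).
\end{equation}

Pointwise we only know that $H=O_{j-1}$, while the quadratic terms in \eqref{div} are $O_{2j-2}$. The following lemma gains the missing orders.

\begin{lemma}\label{flux}
Let $\chi\in C_c^\infty(V)$, regarded as a function on $\Uc$ that does not depend on $y$. Then
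$$
\Mc[\<H,\n\chi\>](t)=O(t^{2j-1})\quad\text{as } t\to0.
$$
\end{lemma}

\begin{proof}
Set $W=\n\chi$ and $B=\n^2\chi$. We have $\<X,W\>=0$, and differentiating gives
\begin{equation}\label{W}
wPW+BX=0.
\end{equation}
Since $BX=\n_XW$, it follows from \eqref{orders} that
$$
\n_X(\Pi W)+w\Pi W=\theta_XW-wE\Pi W=O_j.
$$
If $\Pi W=O_i$ with $0\leq i<j$, then \eqref{euler} shows that $(i+1)\Pi W=O_{i+1}$. Hence $\Pi W=O_j$. As $\Pi BU=\n_U(\Pi W)-\theta_UW$ and $B$ is symmetric, we conclude that
\begin{equation}\label{PiW}
\Pi W=O_j,\qquad\Pi B=O_{j-1},\qquad B\Pi=O_{j-1}.
\end{equation}

We differentiate \eqref{W} in the direction $e_a$, take the inner product with $e_a$ and sum over $a$. In doing so, we use that $(\n_{e_a}B)X=(\n_XB)e_a+R(e_a,X)W$ and that, by \eqref{curv},
$$
\<R(e_a,X)W,e_a\>=\<R(e_a,W)X,e_a\>=\big\<\big(\n_{e_a}(wP)\big)W-\big(\n_W(wP)\big)e_a,e_a\big\>.
$$
The derivatives of $w$ do not contribute, because $W(w)=0$ and $\sum_ae_a(w)Pe_a=-cX$ is orthogonal to $W$. The result is
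\begin{equation}\label{four}
2w\sum_a\<(\n_{e_a}P)e_a,W\>-w\<\n_WP,\Pi\>+2w\<P\Pi,B\>+\<\n_XB,\Pi\>=0.
\end{equation}

Let $h=\<\Pi,B\>$. We compute the four terms of \eqref{four} up to $O_{2j-1}$. Differentiating $(I-\Pi)E\Pi=0$ shows that $(I-\Pi)(\n_UE)\Pi=O_{2j-1}$. Together with \eqref{hyp} and \eqref{PiW}, this gives
$$
\sum_a\<(\n_{e_a}P)e_a,W\>=\sum_a\<\theta_{e_a}e_a,(I-\Pi)W\>+O_{2j-1}=\<Y,W\>+O_{2j-1}.
$$
By \eqref{trace},
$$
\<\n_WP,\Pi\>=W\<P,\Pi\>=-\frac12W(|E|^2)=O_{2j-1}.
$$
By \eqref{orders} and \eqref{PiW},
$$
\<P\Pi,B\>=h+\<E\Pi,B\>=h+O_{2j-1}.
$$
Since $\theta_X=\Pi\theta_X+\theta_X\Pi$, the same estimates give
$$
\<\n_XB,\Pi\>=X(h)-\<B,\theta_X\>=X(h)+O_{2j-1}.
$$
Now $\dv(\Pi W)=\<Y,W\>+h$, so \eqref{four} reads
\begin{equation}\label{Xh}
X(h)+2w\dv(\Pi W)=O_{2j-1}.
\end{equation}

The field $\Pi W$ is orthogonal to $X$. Hence $\Mc[\dv(\Pi W)]=0$ by \eqref{stokes}. As $w$ depends only on $r$, it follows from \eqref{Xh} that $s\,\Mc[h]'=O(t^{2j-1})$. The function $h$ vanishes on $V$ by \eqref{PiW}, and therefore
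$$
\Mc[\<Y,W\>]=-\Mc[h]=O(t^{2j-1}).
$$
The lemma follows, since $\<H,W\>=\<Y,W\>-2\<Y,\Pi W\>$ and $\<Y,\Pi W\>=O_{2j-1}$.
\end{proof}

\begin{lemma}\label{gain}
We have $E=O_{j+1}$ and $\Omega=O_j$.
\end{lemma}

\begin{proof}
Fix a smooth orthonormal frame. Let $\hat E$ and $\hat\Omega$ be the homogeneous parts in $y$, of degrees $j$ and $j-1$, of the components of $E$ and $\Omega$. The vectors $\partial/\partial y_a$ are orthonormal and normal to $Z$ along $V$, and the $z$-derivatives of the components of $E$ are $O_j$. Thus $|\n E|^2=|\partial_y\hat E|^2+O_{2j-1}$. By Lemma \ref{identity} and \eqref{euler},
\begin{gather*}
\dv\Xi+2|Y|^2+|\hat\Omega|^2-|\partial_y\hat E|^2=O_{2j-1},\\
\<\Xi,X\>=(2j-1)|\hat E|^2+O_{2j+1}.
\end{gather*}

Let $\chi\in C_c^\infty(V)$ be nonnegative. By Lemma \ref{flux} and because $\n|E|^2=O_{2j-1}$, we have $\Mc[\<\Xi,\n\chi\>]=O(t^{2j-1})$. We apply \eqref{stokes} to $\chi\Xi$, discard the nonnegative term $2\chi|Y|^2$, divide by $t^{2j+k-2}$ and let $t\to0$. This gives
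\begin{equation}\label{limit}
\int_V\chi\int_{\Sf^{k-1}}\bigg((2j-1)|\hat E|^2+\frac{|\hat\Omega|^2-|\partial_y\hat E|^2}{2j+k-2}\bigg)d\omega\,dz\leq0.
\end{equation}

The restriction to $\Sf^{k-1}$ of a homogeneous polynomial $p$ of degree $j$ is a sum of spherical harmonics of degree at most $j$. Separating the radial and the spherical derivatives, we obtain
$$
\int_{\Sf^{k-1}}|\partial_yp|^2\leq\big(j^2+j(j+k-2)\big)\int_{\Sf^{k-1}}p^2=j(2j+k-2)\int_{\Sf^{k-1}}p^2.
$$
This also holds for $k=1$, where there are no spherical derivatives. Applying it to the components of $\hat E$, we deduce from \eqref{limit} that
\begin{equation}\label{final}
\int_V\chi\int_{\Sf^{k-1}}\bigg((j-1)|\hat E|^2+\frac{|\hat\Omega|^2}{2j+k-2}\bigg)d\omega\,dz\leq0.
\end{equation}
Since $j\geq2$ and $\chi\geq0$ is arbitrary, both $\hat E$ and $\hat\Omega$ vanish.
\end{proof}

It remains to control the part of $\theta$ that is not seen by $\Omega$.

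\begin{lemma}\label{step}
We have $\n P=O_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{gain}, we have $\n P=\theta+O_j$. So it suffices to show that $\theta=O_j$. In what follows, $N$ and $T$ are smooth sections of $\Nc$ and $\Tc$.

Since $X\in\Nc$, equation \eqref{thetaX} and Lemma \ref{gain} give
$$
\theta_XN=\theta_NX+\Omega(X,N)=O_{j+1}.
$$
As $\theta_X$ is symmetric and interchanges $\Nc$ and $\Tc$, it follows that $\theta_X=O_{j+1}$. Hence
$$
(\n_U\theta)_X=\n_U(\theta_X)-\theta_{wPU}=-\theta_{\Pi U}+O_j.
$$
On the other hand, $(\n_X\theta)_U=(j-1)\theta_U+O_j$ by \eqref{euler}. Thus the Ricci identity $(\n_X\theta)_U-(\n_U\theta)_X=[R(X,U),\Pi]$ yields
$$
\big\<\big((j-1)\theta_U+\theta_{\Pi U}\big)N,T\big\>=\<R(X,U)N,T\>+O_j=\<R(N,T)X,U\>+O_j.
$$
We compute $R(N,T)X$ from \eqref{curv}, using that $T(w)=0$ and $PT=ET=O_{j+1}$. We obtain
\begin{equation}\label{last}
\big\<\big((j-1)\theta_U+\theta_{\Pi U}\big)N,T\big\>=\<\theta_NT-\theta_TN,U\>+O_j.
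\end{equation}

Suppose that $U\in\Nc$. Then $\<\theta_TN,U\>=0$, and $\Omega=O_j$ gives
$$
\<\theta_NT,U\>=\<\theta_NU,T\>=\<\theta_UN,T\>+O_j.
$$
Hence \eqref{last} becomes $(j-1)\<\theta_UN,T\>=O_j$.

Suppose that $U\in\Tc$. Then $\<\theta_NT,U\>=0$ and
$$
\<\theta_TN,U\>=\<N,\theta_TU\>=\<\theta_UN,T\>+O_j.
$$
Hence \eqref{last} becomes $j\<\theta_UN,T\>=O_j$. Since $j\geq2$, we conclude that $\theta=O_j$.
\end{proof}

\section{The splitting theorem}

We can now prove the result that underlies the three theorems of the introduction.

\begin{theorem}\label{split}
Let $M^n$ be a connected Riemannian manifold and let $\varphi$ be a nonconstant solution of \eqref{system}. If a nonempty open subset of the critical set $Z$ of $\varphi$ is totally geodesic, then $P$ is a parallel orthogonal projection of rank $k$. Moreover, $M^n$ is locally isometric to $N^{n-k}\times\Q^k_c$, where $N$ is Einstein with constant $\lambda=(k-1)c+b$ and $\varphi$ depends only on the second factor.
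\end{theorem}

\begin{proof}
We first observe, following DeTurck and Kazdan \cite{dk}, that $g$ and $\varphi$ are real analytic in harmonic coordinates. In such coordinates, \eqref{system} gives
$$
-\frac12\sum_{p,q}g^{pq}\partial_p\partial_qg_{il}+\frac bw\,\partial_i\partial_l\varphi=F_{il}(g,\partial g,\varphi,\partial\varphi),\qquad
\sum_{p,q}g^{pq}\partial_p\partial_q\varphi=kw,
$$
where the functions $F_{il}$ are analytic. The principal symbol is triangular with invertible diagonal. So the system is elliptic, and its smooth solutions are analytic \cite{mo}.

Choose $z_0$ and $V$ inside the totally geodesic subset of $Z$. If $k=n$, then $P=I$. Otherwise $\n P=O_1$ by \eqref{SZ}, so \eqref{hyp} holds for $j=2$. By Lemma \ref{step} and induction, it holds for every $j$. Thus $\n P$ vanishes to infinite order at $z_0$, and by analyticity it vanishes on $M^n$. Since $P$ is a projection of rank $k$ at $z_0$, it is one everywhere.

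By the local de Rham theorem, $M^n$ is locally a product $N\times L$, with $N$ tangent to the kernel of $P$ and $L$ tangent to its image. The equations $\Ric=\lambda I-bP$ and $PX=X$ show that $N$ is Einstein with constant $\lambda$ and that $\varphi$ is a function on $L$. There $\n^2\varphi=wg_L$. Near $z_0$ this means that
$$
\n^2r=\frac{s'(r)}{s(r)}\,(g_L-dr^2),
$$
where $r$ is the distance to a point of $L$. Integrating in polar coordinates gives $g_L=dr^2+s(r)^2g_{\Sf^{k-1}}$. Hence the analytic tensor
$$
R(PU,PU')PU''-c\big(\<PU',U''\>PU-\<PU,U''\>PU'\big)
$$
vanishes near $z_0$, and therefore on $M^n$. So $L$ has constant curvature $c$.
\end{proof}

\begin{remark}\label{stop}
If $Z$ is not totally geodesic, then $E$ vanishes only to first order, with leading term $-A_y$ by Lemma \ref{focal}. This corresponds to $j=1$, where the coefficient $j-1$ in \eqref{final} is zero. For this reason the argument gives no information on $\alpha$ itself.
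\end{remark}

The hypothesis of Theorem \ref{split} can be verified in several ways.

\begin{proposition}\label{tg}
Let $\varphi$ be a nonconstant solution of \eqref{system} and let $z_0\in Z$. Then $Z$ is totally geodesic near $z_0$ if one of the following holds near $z_0$:

(i) The tensor $P$ is semidefinite.

(ii) The function $\tr(I-P)^q$ is constant for one integer $q\geq3$.

(iii) The scalar curvature of $Z$ satisfies $S_Z\leq(n-k)\lambda$.

(iv) The dimension of $Z$ is at most one.
\end{proposition}

\begin{proof}
We may assume that $k<n$. Parts (iii) and (iv) follow from Lemma \ref{focal}. For the others, let $\gamma(t)=\exp(t\nu)$, where $\nu$ is a unit normal vector of $Z$ at a point near $z_0$.

In case (i), we have $P\geq0$ because $\tr P=k>0$. Let $T$ be a parallel field along $\gamma$ that is tangent to $Z$ at $t=0$. By Lemma \ref{focal},
$$
0\leq\<PT,T\>=-t\<A_\nu T(0),T(0)\>+O(t^2)
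$$
for both signs of $t$. Hence $A_\nu=0$.

In case (ii), Lemma \ref{focal} shows that $\n_\nu P$ preserves $\Nc$ and $\Tc$. Thus $\theta_\nu=0$ and $\n_\nu E=\n_\nu P$ at $t=0$. So along $\gamma$ we have $E|_{\Nc}=O(t^2)$ and $|E|^2=t^2|A_\nu|^2+O(t^3)$. By \eqref{trace}, the trace of $E|_{\Tc}$ is $\frac12|E|^2$. Therefore
\begin{align*}
\tr(I-P)^q&=n-k-\frac q2|E|^2+\frac{q(q-1)}2|E|^2+O(t^3)\\
&=n-k+\frac{q(q-2)}2|A_\nu|^2t^2+O(t^3),
\end{align*}
and again $A_\nu=0$.
\end{proof}

\section{Solitons and quasi-Einstein manifolds}

In this section, we deduce the results stated in the introduction. We use two known facts about a complete shrinking or expanding gradient Ricci soliton with constant scalar curvature. Its potential has a critical point \cite[Lem.~6]{fg}, and it is rigid if all eigenvalues of its Ricci tensor lie between $0$ and $\lambda$ \cite[Th.~1.2 and Prop.~1.3]{pw}. If $f$ is constant, then the soliton is Einstein and there is nothing to prove, so we leave that case aside.

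\begin{proof}[Proof of Theorem \ref{main}]
Every gradient Ricci soliton satisfies $\n S=2\Ric(\n f)$. Hence $\Ric(\n f)=0$, and $|\n f|^2-2\lambda f$ is constant. Let $z_0$ be a critical point and set $\varphi=(f-f(z_0))/\lambda$. Then \eqref{system} holds with
$$
c=0,\qquad b=\lambda,\qquad k=n-S/\lambda,
$$
and $\Ric=\lambda(I-P)$. The first assertion follows from Theorem \ref{split}. In particular, the only eigenvalues of the Ricci tensor are $0$ and $\lambda$, so the soliton is rigid if it is complete. Conversely, a rigid soliton has parallel Ricci tensor, and its focal set is totally geodesic by \eqref{SZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{values}]
The focal set is nonempty and has dimension $n-k=S/\lambda$. Thus $S/\lambda$ is an integer between $0$ and $n$, as shown in \cite{fg}. If $S=\lambda$, then $Z$ is totally geodesic by part (iv) of Proposition \ref{tg}. Theorem \ref{main} then gives a one-dimensional Einstein manifold with nonzero constant $\lambda$, which is impossible. The remaining values are attained by $\R^n$ and by the products of $\R^{n-d}$ with a suitably scaled hyperbolic space of dimension $d$, where $2\leq d\leq n$.
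\end{proof}

\begin{proof}[Proof of Corollary \ref{criteria}]
The focal set is nonempty, and we have $P=\n^2f/\lambda$, $I-P=\Ric/\lambda$ and $S=(n-k)\lambda$. So each of the three conditions implies the corresponding one in Proposition \ref{tg}. By Theorem \ref{main}, the only eigenvalues of the Ricci tensor are $0$ and $\lambda$, and the soliton is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Since $S$ is constant, we have $\dv\Ric=0$. Substituting \eqref{qe} in $\dv\n^2w=\n\Delta w+\Ric(\n w)$, we obtain, as in \cite{hpw},
$$
\Ric(\n w)=\rho\,\n w,\quad\text{where}\quad\rho=\frac{(n-1)\lambda-S}{m-1}.
$$
Set $c=(\lambda-\rho)/m$. Then $|\n w|^2+cw^2$ is constant. We scale $w$ so that it equals $1$ at a critical point, and get $|\n w|^2=c(1-w^2)$. As $w$ is not constant, $c\neq0$.

The function $\varphi=(1-w)/c$ satisfies $|\n\varphi|^2=2\varphi-c\varphi^2$, and
$$
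P=w^{-1}\n^2\varphi=\frac{\lambda I-\Ric}{mc}.
$$
Thus $k=\tr P$ is constant, $\dv P=0$ and $P\n\varphi=\n\varphi$. The identity $\dv(wP)=\n(kw)+\Ric(\n\varphi)$ now gives $-c=-kc+\rho$, that is, $\rho=(k-1)c$. Hence \eqref{system} holds with $b=mc$, and $\lambda=(m+k-1)c$. The result follows from Theorem \ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tubes}]
Near the given point, $\varphi=\int_0^rs(t)\,dt$ is a smooth function of $r^2$, and hence it is smooth. We have $1-c\varphi=s'(r)>0$ and
$$
|\n\varphi|^2=s(r)^2=2\varphi-c\varphi^2,\qquad\Delta\varphi=s'(r)+s(r)\Delta r=ks'(r).
$$
So \eqref{system} holds with $b=0$, and the critical set of $\varphi$ is $Z$. Theorem \ref{split} gives a local splitting $N\times\Q^k_c$ in which $Z$ corresponds to $N\times\{\mathrm{point}\}$.
\end{proof}

\end{document}
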